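\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\title{Free Boundary Regularity for the Poisson Kernel without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A domain whose Poisson kernel is smooth for one pole need not be smooth. For this reason the regularity theory for the Poisson kernel starts from a boundary which is Ahlfors regular and flat. We show that both hypotheses can be dropped once the pole is allowed to vary. A time-varying domain with exterior corkscrews is smooth if and only if its parabolic Poisson kernel, averaged in the pole against smooth densities, is smooth and embeds the boundary. The kernel may be taken relative to an arbitrary measure, and no rectifiability or connectivity is assumed. For harmonic measure on an Ahlfors regular boundary, two kernels suffice and no embedding is needed. This gives a Kenig--Toro theorem and a converse to Kellogg's theorem without flatness, in every dimension.
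\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper characterizes smooth domains by their Poisson kernels without assuming that the boundary is flat. The problem of recovering the regularity of a boundary from that of its Poisson kernel goes back to Alt and Caffarelli \cite{AC}, Jerison \cite{J}, and Kenig and Toro \cite{KT}. For the heat equation it was taken up by Hofmann, Lewis and Nystr\"om \cite{HLN} and by Engelstein, who proved the following.

\begin{thm*}[\cite{E}]
Let $\Omega\subset\R^{n+1}$ have Ahlfors regular, parabolic uniformly rectifiable boundary, and let $h$ be its Poisson kernel with a fixed pole. Suppose that $\Omega$ is Reifenberg flat with a small enough constant. If $\log h\in\mathrm{VMO}$, then $\Omega$ is a vanishing chord arc domain. If $\log h$ is smooth, then so is $\partial\Omega$.
\end{thm*}

Neither flatness nor Ahlfors regularity can be removed, even for stationary domains. Alt and Caffarelli found a cone in $\R^3$ with $h\equiv1$. Keldysh and Lavrentiev \cite{KL} and Lewis and Vogel \cite{LV} constructed rough domains, not Ahlfors regular, with $h$ constant. In the elliptic theory flatness has been replaced by a Lipschitz condition (see \cite{DR}), or by information on the Poisson kernel of the exterior \cite{KT2}.

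These counterexamples concern one pole, whereas the kernel of a smooth domain is smooth for all poles and for all smooth averages of poles. We show that this extra information can take the place of the geometric hypotheses.

We first fix the terminology. Points of $\R^{n+1}$, $n\ge2$, are written $(X,t)=(x,x_n,t)$, and $C_r(X,t)=B_r(X)\times(t-r^2,t+r^2)$. Surface measure on $\partial\Omega$ is $d\sigma=d\sigma_t\,dt$, where $\sigma_t$ is $\mathcal H^{n-1}$ on the time slice.

\begin{defin}\label{cork}
An open set $\Omega\subset\R^{n+1}$ has {\bf exterior corkscrews} if there are $c_0,r_0>0$ such that, for each $q=(Q,\tau)\in\partial\Omega$ and $r<r_0$, some cylinder $C_{c_0r}(Y,\tau)$ lies in $C_r(q)\setminus\Omega$. We say that $D\subset\R^n$ has exterior corkscrews if $D\times\R$ does.
\end{defin}

This condition allows fractal boundaries, inward cones and outward cusps. Let $\omega^{(X,t)}$ be the caloric measure of $\Omega$. For $f\in C_c^\infty(\R^{n+1})$, whose support may meet $\partial\Omega$, put
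\[
\omega^f=\int_\Omega\omega^{(X,t)}f(X,t)\,dX\,dt .
\]

\begin{defin}\label{kernel}
Let $p\in\partial\Omega$ and let $\mu$ be a Radon measure on a neighborhood of $p$ in $\partial\Omega$. The Poisson kernel relative to $\mu$ is {\bf smooth} at $p$ if, for each $f\in C_c^\infty(\R^{n+1})$, there is $k_f\in C^\infty(\R^{n+1})$ with $\omega^f=k_f\mu$ near $p$.

It is {\bf nondegenerate} at $p$ if moreover there are $f_0,\dots,f_N\in C_c^\infty(\Omega)$, with $k_{f_0}(p)\ne0$, such that $(k_{f_1}/k_{f_0},\dots,k_{f_N}/k_{f_0},t)$ maps a neighborhood of $p$ in $\partial\Omega$ diffeomorphically onto its image. That is, for some smooth map $F$,
\begin{equation}\label{embed}
X=F\big(k_{f_1}/k_{f_0},\dots,k_{f_N}/k_{f_0},\,t\big)\qquad\text{for all $(X,t)\in\partial\Omega$ near $p$.}
\end{equation}
\end{defin}

Nothing is assumed about the image. Nondegeneracy plays the part of the nonvanishing derivative of the Riemann map in the planar Kellogg--Warschawski theorem.

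\begin{thm}[Main Theorem]\label{main}
Let $\Omega\subset\R^{n+1}$ be an open set with exterior corkscrews and let $p\in\partial\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] Near $p$, after a spatial rotation, $\Omega=\{x_n>\varphi(x,t)\}$ with $\varphi\in C^\infty$.
\item[(ii)] $\sigma$ is finite near $p$, and the Poisson kernel relative to $\sigma$ is smooth and nondegenerate at $p$.
\item[(iii)] The Poisson kernel relative to some Radon measure is smooth and nondegenerate at $p$.
\end{enumerate}
\end{thm}

In (iii), $\mu$ may be a Hausdorff measure of any dimension, or caloric measure itself. In the latter case the hypothesis involves only ratios of caloric measures, and the theorem is a converse to the higher order boundary Harnack inequalities of De Silva and Savin \cite{DS} and Banerjee and Garofalo \cite{BG}. The proof of (iii)$\Rightarrow$(i) applies unchanged to harmonic measure in a bounded domain.

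For harmonic measure on an Ahlfors regular boundary much less is needed. It is enough to consider a Green function $u$ and the torsion function $\psi$, and there is no nondegeneracy condition.

\begin{thm}\label{stationary}
Let $D\subset\R^n$ be an open set with exterior corkscrews such that $\sigma=\mathcal H^{n-1}|_{\partial D}$ is Ahlfors regular. Let $u,\psi$ be continuous in a ball $B$ and vanish off $D$, with $u>0$ in $D\cap B$ and
\begin{equation}\label{twofunctions}
\Delta u=h\,\sigma,\qquad \Delta\psi=-\chi_D+Kh\,\sigma\qquad\text{in }B.
\end{equation}
\begin{enumerate}
\item[(i)] If $\log h\in L^\infty\cap\mathrm{VMO}$ and $K\in C^1(B)$, then on compact subsets of $B$ the set $D$ is vanishing Reifenberg flat and its unit normal is in $\mathrm{VMO}$.
\item[(ii)] If $\log h$ is H\"older continuous and $K$ is differentiable at a point $Q\in\partial D\cap B$, then $\partial D$ is a $C^{1,\beta}$ hypersurface near $Q$, for some $\beta>0$.
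\end{enumerate}
\end{thm}

\begin{cor}[Converse to Kellogg's theorem]\label{kellogg}
Let $D\subset\R^n$ be a bounded domain with exterior corkscrews and Ahlfors regular boundary. Fix $X_0\in D$, $k\ge1$ and $\alpha\in(0,1)$. Then $D$ is a $C^{k+1,\alpha}$ domain if and only if the densities of $\omega^{X_0}$ and of $\int_D\omega^X\,dX$ with respect to $\sigma$ are restrictions of positive $C^{k,\alpha}$ functions.
\end{cor}

Theorem \ref{stationary} rests on a classification of blowups. Unlike the classification in \cite{E}, it does not assume flatness. Let $m$ be the standard Gaussian measure on $\R^n$ and let $\LL=\Delta-X\cdot\nabla$.

\begin{thm}[Classification of self-similar blowups]\label{classification}
Let $v\ge0$ be Lipschitz on $\R^n$ and let $U$ be a component of $\{v>0\}$. Suppose that $z\in C^1(\R^n)\cap W^{2,2}(m)$ vanishes with its gradient off $U$, and that for some $e\in\R^n$
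\[
\LL v+v=0,\qquad \LL z+2z=1+e\cdot\nabla v\qquad\text{in }U.
\]
Then $U=\{X\cdot\nu>0\}$ for a unit vector $\nu$, and $v$ is a multiple of $X\cdot\nu$ in $U$.
\end{thm}

The operators $\LL+1$ and $\LL+2$ are the heat operator acting on self-similar functions of degrees one and two. On homogeneous functions of these degrees they reduce to $\Delta$.

We now describe the proofs. Section \ref{prelim} contains a growth estimate, proved by the blowup method of \cite{CKS}. The main new step is in Section \ref{reduction}. There we combine finitely many Green potentials, with variable coefficients, so that both the boundary measure and the first order terms cancel. The result solves a no-sign obstacle problem whose free boundary is exactly $\partial\Omega$. The Bernoulli problem has singular cones with a solid complement, but the obstacle problem has none \cite{CPS}. This is why flatness is not needed. Sections \ref{initial} and \ref{higher} deduce smoothness. The methods there are known ones (compare \cite{ALS,CPS,KN}), but we give the argument because the right hand side of our obstacle problem depends on the unknown boundary. Section \ref{vanishing} proves Theorem \ref{stationary} by a blowup argument in the style of \cite{KT}, using the monotonicity formula of Weiss \cite{W}. Appendix \ref{appclass} proves Theorem \ref{classification}. It is a Gaussian version of Payne's device \cite{P} of using the derivatives of a buckling eigenfunction as Dirichlet test functions. Appendix \ref{appsmooth} contains the direct half of Theorem \ref{main}.

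The closest earlier work on ratios of harmonic functions is that of Vardakis and Volberg \cite{VV}. They use Sakai's theorem to study planar Jordan arcs on which two positive harmonic functions have a ratio $|A|^2$ with $A$ holomorphic. Volberg \cite{V} asks what an analytic ratio says about a domain in $\R^n$.

We close with some comments on the hypotheses. In Theorem \ref{stationary}, Lipschitz continuity of $K$ is not enough in any dimension $n\ge3$. Let $s_0\approx0.83$ solve $s_0\operatorname{artanh}s_0=1$, and let $D=\{|x_3|<s_0|X|\}\subset\R^3$ be the Alt--Caffarelli cone. In $D$ put
\[
u=c\Big(|X|-x_3\operatorname{artanh}\frac{x_3}{|X|}\Big),\qquad \psi=\frac{x_3^2-s_0^2|X|^2}{6s_0^2-2}.
\]
For a suitable $c>0$, \eqref{twofunctions} holds with $h\equiv1$ and with $K$ a multiple of $|X|$. Products with $\R^{n-3}$ give examples in higher dimensions.

Our theorems trade geometric hypotheses for more information on the kernel, so they do not contain those of \cite{E,KT}. Both proofs make essential use of one density $f$ that does not vanish on the boundary. We do not know whether the embedding condition \eqref{embed} can be removed from Theorem \ref{main}. Nor do we prove a time-dependent version of Theorem \ref{stationary}. Theorem \ref{classification} covers the self-similar blowups of that problem, but we have no monotonicity formula for its weak solutions.

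\section{Notation and Preliminary Estimates}\label{prelim}

The operators $\nabla$, $D^2$, $\dv$ and $\Delta$ act in $X$. We write $\delta(X,t)$ for the distance to $\partial\Omega$ in the metric $|X-Y|+|t-s|^{1/2}$. For non-integer $\beta>0$, $\CC^\beta=\CC^{\beta,\beta/2}$ is the parabolic H\"older class.

Green functions solve the adjoint heat equation. Since Definition \ref{cork} is symmetric in time, we reverse time in Sections \ref{prelim}--\ref{higher} and work with
\[
H=\Delta-\partial_t,\qquad H^*=\Delta+\partial_t .
\]
Let $u_f$ be the integral of the Green function of $\Omega$ against $f$ in the pole, extended by zero off $\Omega$. It is bounded, and the Riesz formula gives
\begin{equation}\label{riesz}
Hu_f=-f\chi_\Omega+\omega^f\qquad\text{in }\R^{n+1}.
\end{equation}
The function $|u_f|$ is a subsolution with bounded right hand side, and it vanishes on the corkscrew cylinders. The usual iteration of the weak Harnack inequality therefore gives
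\begin{equation}\label{holder}
u_f\in\CC^\gamma_{\mathrm{loc}}(\R^{n+1})\qquad\text{for some }\gamma=\gamma(n,c_0)\in(0,1).
\end{equation}

\begin{lem}\label{growth}
Let $q\in\partial\Omega$ and $r_1<r_0$. Suppose that $Z\in L^1(C_{r_1}(q))$ vanishes off $\Omega$, that $\fint_{C_{r_1}(q)}|Z|\le Ar_1^2$, and that $HZ$ is a measure with $|HZ|(C_r(q))\le Ar^{n+2}$ for $r\le r_1$. Then
\[
\fint_{C_r(q)}|Z|\le C(n,c_0)Ar^2\qquad\text{for all }r\le r_1.
\]
\end{lem}

\begin{proof}
Take $q=0$ and $A=1$, and let $S(r)=r^{-2}\fint_{C_r}|Z|$. If the lemma fails, there are examples $Z_i$ and numbers $M_i\to\infty$ with $\sup S_i>M_i$. Let $\rho_i$ be the largest radius at which $S_i=M_i$. Since $S_i(r)\le(r_1/r)^{n+4}$, we have $r_1/\rho_i\to\infty$.

The functions $\tilde Z_i=Z_i(\rho_iX,\rho_i^2t)/(M_i\rho_i^2)$ satisfy $\fint_{C_R}|\tilde Z_i|\le R^2$ for $1\le R\le r_1/\rho_i$, with equality at $R=1$. Also $|H\tilde Z_i|(C_R)\to0$. So on $C_R$ they differ from caloric functions by heat potentials which tend to zero in $L^1$. A subsequence therefore converges in $L^1_{\mathrm{loc}}$ to a nonzero entire caloric function of quadratic growth. This limit is a polynomial. But it vanishes on a cylinder of radius $c_0$, a contradiction.
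\end{proof}

\section{From the Poisson Kernel to an Obstacle Problem}\label{reduction}

From here to the end of Section \ref{higher} we assume (iii) of Theorem \ref{main}. We work in a cylinder about $p$, which we shrink when necessary.

\begin{prop}\label{obstacle}
There are functions $w$ and $g$, with $w,\nabla w$ continuous and $g\in\CC^\gamma$, such that near $p$
\begin{equation}\label{obs}
Hw=g\chi_\Omega,\qquad w=|\nabla w|=0\ \text{ and }\ g=1\quad\text{off }\Omega.
\end{equation}
\end{prop}

\begin{proof}
Call $(u,k)$ a \emph{caloric pair} if $u\in\CC^\gamma$ vanishes off $\Omega$, $k$ is smooth, and $Hu=k\mu$ near $p$. The densities $f_j$ of Definition \ref{kernel} vanish near $p$, so each $(u_{f_j},k_{f_j})$ is a caloric pair. By \eqref{embed}, the smooth functions
\[
\rho_i=x_i-F_i(k_{f_1}/k_{f_0},\dots,k_{f_N}/k_{f_0},t),\qquad 1\le i\le n,
\]
vanish on $\partial\Omega$. Hence each $(0,\rho_i)$ is a caloric pair too.

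The vectors $(k(p),\nabla k(p))$ of these pairs span $\R\times\R^n$. Indeed, their span contains $(0,\nabla\rho_i(p))$ and $(0,\nabla(k_{f_j}/k_{f_0})(p))$. By the chain rule it contains every $(0,e_i)$, and we also have $k_{f_0}(p)\neq0$. Choose $n+1$ of the pairs whose vectors form a basis, and call them $(u_j,k_j)$, $0\le j\le n$.

Now take $f_*\in C_c^\infty(\R^{n+1})$ with $f_*=-1$ near $p$. By \eqref{riesz}, its potential satisfies $Hu_*=\chi_\Omega+k_*\mu$ near $p$, with $k_*$ smooth. Cramer's rule gives smooth functions $a_j$ such that, in a full neighborhood of $p$,
\[
k_*+\sum_j a_jk_j=0,\qquad \nabla k_*+\sum_j a_j\nabla k_j=0 .
\]
Differentiating the first identity and subtracting the second, we get
\begin{equation}\label{cancel}
\sum_j k_j\nabla a_j=0 .
\end{equation}
Define
\[
w=u_*+\sum_j a_ju_j,\qquad W=\sum_j u_j\nabla a_j .
\]
For smooth $a$ we have $H(au)=aHu+2\dv(u\nabla a)-uH^*a$ in the sense of distributions. The terms containing $\mu$ cancel in $Hw$ by the choice of the $a_j$, and they cancel in $HW$ by \eqref{cancel}. Thus
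\begin{align}
Hw&=\chi_\Omega+2\dv W-\sum_j u_jH^*a_j,\notag\\
HW&=\sum_j\big(2\dv(u_jD^2a_j)-u_jH^*\nabla a_j\big).\label{HW}
\end{align}
The right hand side of \eqref{HW} is the divergence of a $\CC^\gamma$ function plus a bounded function, in a full cylinder. Interior Schauder estimates give $\nabla W\in\CC^\gamma$. Now $W=0$ off $\Omega$, and by Definition \ref{cork} the complement of $\Omega$ is the closure of its interior. So $\nabla W=0$ off $\Omega$. Therefore
\begin{equation}\label{defg}
g=1+2\dv W-\sum_j u_jH^*a_j
\end{equation}
belongs to $\CC^\gamma$, equals $1$ off $\Omega$, and satisfies $Hw=g\chi_\Omega$. Since $Hw$ is bounded, $\nabla w$ is continuous. It vanishes off $\Omega$ for the same reason as $\nabla W$.
\end{proof}

\section{Initial H\"older Regularity}\label{initial}

This section uses only \eqref{obs} and the corkscrew condition. We may assume that $\frac12\le g\le2$. All estimates are uniform for $q\in\partial\Omega$ near $p$ and for small $r$.

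\begin{prop}\label{C1gamma}
Near $p$, after a spatial rotation, $\Omega=\{x_n>\varphi(x,t)\}$ with $\varphi\in\CC^{1+\gamma}$. Moreover $w\in\CC^{2+\gamma}(\overline\Omega)$ and $\partial_n^2w\ge\frac12$ in $\Omega$.
\end{prop}

\subsection{Blowups are half-spaces}
Let $C_r^-(Q,\tau)=C_r(Q,\tau)\cap\{t<\tau\}$.

\begin{lem}\label{quadratic}
We have $\sup_{C_r(q)}|w|\le Cr^2$ and $\sup_{C_r^-(q)}w\ge cr^2$.
\end{lem}

\begin{proof}
The upper bound follows from Lemma \ref{growth}, since $Hw$ is bounded.

Next, $w$ takes positive values in every $C_\rho(q)$, where $q=(Q,\tau)$. Otherwise the subcaloric function $w$ attains its maximum, zero, at a point of the corkscrew cylinder later than $\tau$. By the strong maximum principle $w$ then vanishes near $q$, although $Hw\ge\frac12$ in $\Omega$.

Let $w(X_1,t_1)>0$ and $c=1/(4n+2)$. The function $w-c(|X-X_1|^2+t_1-t)$ is subcaloric in $\Omega$, and it is nonpositive off $\Omega$ for $t\le t_1$. So it is positive somewhere on the parabolic boundary of $C_r^-(X_1,t_1)$, and there $w>cr^2$. Now let $(X_1,t_1)\to q$.
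\end{proof}

We use the following results of Caffarelli, Petrosyan and Shahgholian.

\begin{thm*}[{\cite[Sections 3, 5 and 6]{CPS}}]
Suppose that in $\{t<0\}$ we have $Hv=\chi_U$ for an open set $U$, that $v=|\nabla v|=0$ off $U$, and that $|v|\le C(|X|^2+|t|)$. Let $\Gamma$ be the heat kernel. Then
\[
\mathcal W(r)=r^{-4}\int_{-4r^2}^{-r^2}\int_{\R^n}\Big(|\nabla v|^2+2v+\frac{v^2}{t}\Big)\Gamma(X,-t)\,dX\,dt
\]
is nondecreasing, and it is constant only if $v$ is parabolically homogeneous of degree two. The limits of $r^{-2}v(rX,r^2t)$ as $r\to0$ or $r\to\infty$ are homogeneous solutions. Every homogeneous solution is a polynomial or a half-space solution $\frac12((X\cdot\nu)^+)^2$, $|\nu|=1$.
\end{thm*}

\begin{lem}\label{blowups}
Let $q_i=(Q_i,\tau_i)\in\partial\Omega$ be near $p$ and let $r_i\to0$. Put $w_i=r_i^{-2}w(Q_i+r_iX,\tau_i+r_i^2t)$, and let $\Omega_i$ be the rescaled set. Along a subsequence, $w_i\to\frac12((X\cdot\nu)^+)^2$ locally uniformly in $\R^{n+1}$, together with the spatial gradients. Inside any compact set, and for any $\varepsilon>0$, we have $\{X\cdot\nu>\varepsilon\}\subset\Omega_i\subset\{X\cdot\nu>-\varepsilon\}$ for large $i$.
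\end{lem}

\begin{proof}
By Lemma \ref{quadratic}, the $w_i$ are locally bounded in $W^{2,1}_s$ for every $s<\infty$. Pass to a subsequence along which $w_i\to w_\infty$, with gradients, and along which the complements of the $\Omega_i$ converge locally in Hausdorff distance to the complement of an open set $\Omega_\infty$. Then $Hw_\infty=1$ in $\Omega_\infty$ and $w_\infty=|\nabla w_\infty|=0$ off $\Omega_\infty$. Hence $Hw_\infty=\chi_{\Omega_\infty}$. The lower bound in Lemma \ref{quadratic} shows that $0\in\partial\Omega_\infty$. Every point of $\partial\Omega_\infty$ is a limit of points of $\partial\Omega_i$. So Lemma \ref{quadratic} and the corkscrew condition hold at that point, at all scales.

Apply the quoted theorem at a point $(Q,\tau)\in\partial\Omega_\infty$. The limits at scales $0$ and $\infty$ are nonzero, and each vanishes on an open subset of $\{t<0\}$. They are therefore half-space solutions, and have the same energy. So $\mathcal W$ is constant, and $w_\infty$ is a translate of a half-space solution for $t\le\tau$.

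In particular $w_\infty=\frac12((X\cdot\nu)^+)^2$ for $t\le0$. Suppose that this formula holds up to a maximal time $T<\infty$. Then $(0,T)\in\partial\Omega_\infty$. At times slightly later than $T$, the slice of $\Omega_\infty$ is nonempty by continuity, and its complement is nonempty by the corkscrew condition. So there is a boundary point with $\tau>T$. By the previous paragraph this contradicts the maximality of $T$.

Finally, $w_i\to0$ on $\{X\cdot\nu<0\}$. For large $i$, a fixed closed cylinder in this set cannot meet $\partial\Omega_i$, by Lemma \ref{quadratic}. Nor can it lie in $\Omega_i$, where $Hw_i\ge\frac12$. This proves one inclusion. The other holds because $w_i=0$ off $\Omega_i$.
\end{proof}

Apply the lemma at a boundary point nearest to $(X,t)\in\Omega$, at scale $\delta(X,t)$, and use interior Schauder estimates. This shows that $\partial_tw\to0$ at $\partial\Omega$. Thus $\partial_tw$, extended by zero, is continuous.

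\subsection{Improvement of flatness}

\begin{lem}\label{linear}
There is $A=A(n)$ such that for each $\theta\in(0,\frac14)$ there is $\varepsilon>0$ with the following property. Let $U$ be open, with $\{x_n>\varepsilon\}\subset U\subset\{x_n>-\varepsilon\}$ inside $C_1$. Let $\zeta,\zeta_0$ be continuous in $C_1$, with $|\zeta|\le1$ and $|\zeta_0|\le\varepsilon$. If $\zeta=0$ off $U$ and $\zeta-\zeta_0$ is caloric in $U$, then $|\zeta-bx_n^+|\le A\theta^2$ in $C_\theta$ for some $|b|\le A$.
\end{lem}

\begin{proof}
The function $(|\zeta-\zeta_0|-\varepsilon)^+$ is subcaloric in $C_1$ and vanishes for $x_n\le-\varepsilon$. By comparison, it is at most $C(x_n+\varepsilon)^+$ in $C_{3/4}$. Hence, along any sequence of examples with $\varepsilon\to0$, a subsequence of the $\zeta$ converges uniformly in $C_{1/2}$. The limit is bounded by $1$, is caloric for $x_n>0$, and is zero for $x_n\le0$. Odd reflection and Taylor's formula give the estimate for the limit, with $A/2$ in place of $A$. The lemma follows by contradiction.
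\end{proof}

Let $V\in\CC^{2+\gamma}$ solve $HV=g$ near $p$. Let $V_q$ be $V$ minus its Taylor polynomial of parabolic degree two at $q$. Since $g(q)=1$, we have $H(w-V_q)=1$ in $\Omega$. So the derivatives of $w-V_q$ are caloric in $\Omega$, while
\begin{equation}\label{Vq}
r^{-1}|\nabla V_q|+|D^2V_q|+|\partial_tV_q|\le Cr^\gamma\qquad\text{in }C_r(q).
\end{equation}

\begin{lem}\label{decay}
There is a unit vector $\nu_q$ such that
\[
r^{-1}|\nabla w-(\nabla w\cdot\nu_q)\nu_q|+|\partial_tw|\le Cr^\gamma\qquad\text{in }C_r(q).
\]
\end{lem}

\begin{proof}
Fix $\theta$ with $2\sqrt nA\theta\le\theta^\gamma$, and take $\varepsilon$ from Lemma \ref{linear}. We choose $\eta_0$ small and then $r_*$ small, and put $\eta_k=\theta^{k\gamma}\eta_0$ and $\rho_k=\theta^kr_*$. We claim that there are unit vectors $\nu_k$ such that
\begin{equation}\label{step}
\rho_k^{-1}|\nabla w-(\nabla w\cdot\nu_k)\nu_k|\le\eta_k,\qquad|\partial_tw|\le\eta_k\qquad\text{in }C_{\rho_k}(q).
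\end{equation}
For $k=0$ this follows from Lemma \ref{blowups} and the continuity of $\partial_tw$.

Assume \eqref{step} and rescale $C_{\rho_k}(q)$ to $C_1$. By Lemma \ref{blowups}, $w$ is close to a half-space solution. By \eqref{step}, the normal of that half-space is within $C\eta_0$ of $\pm\nu_k$. Fix the sign, and rotate so that $\nu_k=e_n$. If $\eta_0$ and $r_*$ are small, then $\Omega$ satisfies the hypothesis of Lemma \ref{linear}, and $|\partial_nw-x_n^+|\le\theta^2$ in $C_1$.

Apply Lemma \ref{linear} to $\zeta=\partial_jw/\eta_k$ for $j<n$, and to $\zeta=\partial_tw/\eta_k$. For $\zeta_0$ take the same derivative of the rescaled $V_q/\eta_k$. By \eqref{Vq}, $|\zeta_0|\le Cr_*^\gamma/\eta_0\le\varepsilon$. We obtain numbers $|b_j|\le A$ such that
\[
|\partial_jw-\eta_kb_j\partial_nw|\le2A\theta^2\eta_k,\qquad|\partial_tw|\le2A\theta\eta_k\qquad\text{in }C_\theta .
\]
So \eqref{step} holds at the next step, with $\nu_{k+1}$ parallel to $(\eta_kb_1,\dots,\eta_kb_{n-1},1)$. Since $|\nu_{k+1}-\nu_k|\le C\eta_k$, the $\nu_k$ converge to a vector $\nu_q$ with $|\nu_k-\nu_q|\le C\eta_k$. As $|\nabla w|\le Cr$ in $C_r(q)$, the lemma follows.
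\end{proof}

At small scales, the inner normal of the half-space in Lemma \ref{blowups} is close to $\pm\nu_q$. By continuity the sign does not depend on the scale, and we orient $\nu_q$ so that it is $+$.

\begin{proof}[Proof of Proposition \ref{C1gamma}]
Let $q^*\in\Omega\cap C_r(q)$ with $\delta(q^*)\ge r/10$. For a unit vector $e\perp\nu_q$, the caloric functions $\partial_e(w-V_q)$ and $\partial_t(w-V_q)$ are $O(r^{1+\gamma})$ and $O(r^\gamma)$ in $\Omega\cap C_{2r}(q)$. Interior estimates then control $\nabla\partial_ew$ and $\partial_tw$, and the equation $\Delta w=g+\partial_tw$ controls the remaining second derivative. In $C_{r/40}(q^*)$ we get
\begin{equation}\label{hessian}
|D^2w-\nu_q\otimes\nu_q|+|\partial_tw|\le Cr^\gamma,\qquad[D^2w]_{\CC^\gamma}+[\partial_tw]_{\CC^\gamma}\le C.
\end{equation}
By Lemma \ref{blowups}, two boundary points at distance $r/10$ share such a point $q^*$, and their normals have the same orientation. Hence $q\mapsto\nu_q$ is in $\CC^\gamma$. With \eqref{hessian}, this shows that $D^2w$ and $\partial_tw$ belong to $\CC^\gamma(\overline\Omega)$.

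Take $\nu_p=e_n$. Near $p$ we have $\partial_n^2w\ge\frac12$ in $\Omega$, by \eqref{hessian}. We also have $\partial_nw>0$ in $\Omega$, by Lemma \ref{blowups} at scale $\delta(X,t)$. Off $\Omega$ we have $\partial_nw=0$. So each short vertical segment near $p$ meets $\Omega$ in an upper subsegment, which is proper and nonempty by flatness. That is, $\Omega=\{x_n>\varphi(x,t)\}$.

By Lemma \ref{quadratic} and interior estimates, $\partial_nw$ is $\mathrm{Lip}(1,\frac12)$. Hence so is $\varphi$. In such a domain the bounds on $D^2w$ and $\partial_tw$ imply that $w\in\CC^{2+\gamma}(\overline\Omega)$. The level sets $\{\partial_nw=s\}$ are then uniformly $\CC^{1+\gamma}$ graphs, and they converge to $\partial\Omega$ as $s\downarrow0$.
\end{proof}

\section{Higher Regularity}\label{higher}

We use two standard local consequences of parabolic Schauder theory \cite{L1,L2}. In both, $\beta>1$ is not an integer.
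\begin{enumerate}
\item[(S1)] Let $\Omega$ be the region above a $\CC^\beta$ graph. Let $\zeta$ be continuous in $\overline\Omega$, vanish on $\partial\Omega$, and solve $H\zeta=G$ in $\Omega$. If $\beta>2$, assume that $G\in\CC^{\beta-2}(\overline\Omega)$. If $\beta<2$, assume that $|G|+\delta|\nabla G|+\delta^2|\partial_tG|\le C\delta^{\beta-2}$. Then $\zeta\in\CC^\beta(\overline\Omega)$.
\item[(S2)] Let $\Psi\in\CC^{2+\gamma}$ solve a uniformly parabolic equation $\mathcal F(D^2\Psi)-\partial_t\Psi=G$ in a half-cylinder, with $\mathcal F$ smooth and with $\Psi=0$ on the flat side. If $G\in\CC^\beta$, then $\Psi\in\CC^{\beta+2}$ up to the flat side.
\end{enumerate}

\begin{lem}\label{gregular}
If $\varphi\in\CC^\beta$, then $g\in\CC^\beta(\overline\Omega)$ near $p$.
\end{lem}

\begin{proof}
The $u_j$ are caloric in $\Omega$ and vanish on $\partial\Omega$, so $u_j\in\CC^\beta(\overline\Omega)$. When $\beta<2$, interior estimates also give $|D^lu_j|\le C_l\delta^{\beta-l}$ for $l\ge2$. Each entry $\zeta$ of $\nabla W$ is continuous and vanishes on $\partial\Omega$. By \eqref{HW}, $H\zeta$ is a linear combination of the $u_j$, $\nabla u_j$ and $D^2u_j$ with smooth coefficients. So (S1) gives $\zeta\in\CC^\beta(\overline\Omega)$. Now use \eqref{defg}.
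\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(iii) is trivial, and (i)$\Rightarrow$(ii) is proved in Appendix \ref{appsmooth}. Assume (iii). By Proposition \ref{C1gamma} we can make the partial Legendre transform of Kinderlehrer and Nirenberg \cite{KN},
\[
y=x,\qquad y_n=\partial_nw,\qquad\Psi(Y,t)=w-x_ny_n .
\]
Then $\Psi\in\CC^{2+\gamma}$ in a half-cylinder of $\{y_n\ge0\}$, and $\Psi=0$ on $\{y_n=0\}$. We have $\Psi_n=-x_n$, so $\varphi=-\Psi_n(\cdot,0,\cdot)$. The equation $Hw=g$ becomes
\[
\sum_{j<n}\Psi_{jj}-\frac{1+\sum_{j<n}\Psi_{jn}^2}{\Psi_{nn}}-\Psi_t=g(y,-\Psi_n,t).
\]
It is uniformly parabolic, because $\Psi_{nn}=-1/\partial_n^2w$ is bounded away from $0$ and $-\infty$.

Suppose that $\Psi\in\CC^{\beta+1}$, as we know for $\beta=1+\gamma$. Then $\varphi\in\CC^\beta$. By Lemma \ref{gregular} the right hand side is in $\CC^\beta$, and so $\Psi\in\CC^{\beta+2}$ by (S2). This step applies at every point of a fixed neighborhood of $p$. By induction, $\varphi\in C^\infty$.
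\end{proof}

\section{The Stationary Problem: $D$ is Vanishing Reifenberg Flat}\label{vanishing}

We now prove Theorem \ref{stationary}. With only two functions, the first order term of Section \ref{reduction} cannot be cancelled. It survives in the blowup, where Theorem \ref{classification} deals with it. All estimates are local in $B$.

For $Q\in\partial D$, Ahlfors regularity and the bounds on $h$ give
\[
\fint_{\partial B_r(Q)}u=c_n\int_0^rs^{1-n}\int_{B_s(Q)}h\,d\sigma\,ds\simeq r .
\]
Since $u$ is subharmonic, and harmonic in $D$, it follows that $u$ is Lipschitz and that $\sup_{B_r(Q)}u\ge cr$. So both $D$ and its complement have positive lower density at each boundary point. By Federer's theorem \cite[Chapter 5]{EG}, $D$ has locally finite perimeter and $\nabla\chi_D=\hat n\sigma$, where $\hat n$ is the inner unit normal.

The next identity is due to Weiss \cite{W} for weak solutions in the sense of \cite{AC}. We give a proof which does not need $h$ to be continuous.

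\begin{lem}\label{rellich}
For $\xi\in C_c^1(B;\R^n)$,
\[
\int\big(|\nabla u|^2\dv\xi-2\nabla u\cdot D\xi\,\nabla u\big)\,dX=\int h^2\,\xi\cdot\hat n\,d\sigma .
\]
\end{lem}

\begin{proof}
Let $\phi_\varepsilon$ be a radial mollifier and let $u_\varepsilon=u*\phi_\varepsilon$. With $u_\varepsilon$ in place of $u$, the left hand side equals
\[
2\int(\xi\cdot\nabla u_\varepsilon)\Delta u_\varepsilon\,dX=2\int\big[(\xi\cdot\nabla u_\varepsilon)*\phi_\varepsilon\big]h\,d\sigma .
\]
Let $Q$ be a point of the reduced boundary and a Lebesgue point of $h$. Any blowup of $u$ at $Q$ differs from $h(Q)(X\cdot\hat n(Q))^+$ by a harmonic function that vanishes on a half-space, so the two are equal. Since $\phi*\phi$ is radial, the bracket tends to $\frac12h(Q)\,\xi(Q)\cdot\hat n(Q)$. Conclude by dominated convergence.
\end{proof}

\begin{defin}\label{admissible}
A triple of functions $(v,\chi,z)$ on $\R^n$ is {\bf admissible} if the following hold for some $c,C>0$ and $e\in\R^n$.
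\begin{enumerate}
\item[(a)] $v\ge0$ is Lipschitz and is harmonic in $\{v>0\}$. Also $v(0)=0$ and $\sup_{B_r}v\ge cr$ for all $r$.
\item[(b)] $0\le\chi\le1$, and $\chi=1$ on $\{v>0\}$. Each $B_r$ contains a ball of radius $cr$ on which $\chi=0$.
\item[(c)] $\int\big((|\nabla v|^2+\chi)\dv\xi-2\nabla v\cdot D\xi\,\nabla v\big)\,dX=0$ for all $\xi\in C_c^1(\R^n;\R^n)$.
\item[(d)] $\Delta z=-\chi-2e\cdot\nabla v$ and $|z|\le C|X|^2$ in $\R^n$. Also $z=|\nabla z|=0$ on $\partial\{v>0\}$.
\end{enumerate}
\end{defin}

We will use two remarks on limits. Suppose that functions $v_i$ as in (a), with uniform constants, converge locally uniformly to $v$. Then $\nabla v_i\to\nabla v$ in $L^2_{\mathrm{loc}}$, because $\Delta v_i^2=2|\nabla v_i|^2$ and the same identity holds for $v$. Also, by the strong maximum principle, every point of $\partial\{v>0\}$ is a limit of points of $\partial\{v_i>0\}$.

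\begin{lem}\label{flat}
If $(v,\chi,z)$ is admissible, then $v=(X\cdot\nu)^+$ and $\chi=\chi_{\{X\cdot\nu>0\}}$ for a unit vector $\nu$.
\end{lem}

\begin{proof}
Suppose first that $v$ is homogeneous of degree one. The averages $T^{-1}\int_0^Te^{-2s}z(e^sX)\,ds$ are locally bounded in $W^{2,l}$ for every $l<\infty$. Let $\bar z$ be a limit as $T\to\infty$. It is homogeneous of degree two, it vanishes with its gradient on $\partial\{v>0\}$, and it satisfies $\Delta\bar z=-1-2e\cdot\nabla v$ in $\{v>0\}$.

For each component $U$ of $\{v>0\}$, Theorem \ref{classification} applies to $v$ and $-\bar z\chi_U$. So each component is a half-space through the origin, and by (b) there is only one. Thus $v=a(X\cdot\nu)^+$ with $a>0$. Now (c) says that $\chi-a^2\chi_{\{X\cdot\nu>0\}}$ is constant. By (b), the constant is zero and $a=1$.

In general, let
\[
\mathcal E(r)=r^{-n}\int_{B_r}(|\nabla v|^2+\chi)\,dX-r^{-n-1}\int_{\partial B_r}v^2\,d\mathcal H^{n-1}.
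\]
Testing (c) with radial fields and using $\Delta v^2=2|\nabla v|^2$ gives the formula of Weiss \cite{W},
\[
\mathcal E(R)-\mathcal E(r)=2\int_{B_R\setminus B_r}|X|^{-n-2}(X\cdot\nabla v-v)^2\,dX .
\]
The dilates $(v(rX)/r,\chi(rX),z(rX)/r^2)$ are admissible with the same constants. So are their limits as $r\to0$ or $r\to\infty$, by the remarks above; here $\chi$ converges weakly-$*$ and $z$ converges in $C^1_{\mathrm{loc}}$. Since $\mathcal E$ is bounded and monotone, the first entry of each limit is homogeneous. The first case then gives $\mathcal E(0+)=\mathcal E(\infty)=|B_1|/2$. So $v$ is itself homogeneous, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stationary}]
Let $r_i\to0$, and let $Q_i\in\partial D$ stay in a compact subset of $B$. In case (ii) take $Q_i=Q$. Let $h_i=\fint_{B_{r_i}(Q_i)}h\,d\sigma$, and let $\ell_i$ be the first order Taylor polynomial of $K$ at $Q_i$. Put $D_i=(D-Q_i)/r_i$, with surface measure $\sigma_i$, and
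\[
v_i(X)=\frac{u(Q_i+r_iX)}{h_ir_i},\qquad z_i(X)=\frac{(\psi-\ell_iu)(Q_i+r_iX)}{r_i^2}.
\]
Along a subsequence, $v_i\to v$ locally uniformly, $\chi_{D_i}\to\chi$ weakly-$*$, and $h_i\nabla\ell_i\to e$. Properties (a) and (b) are immediate. Since $\log h\in L^\infty\cap\mathrm{VMO}$, for every $R$ we have
\begin{equation}\label{vmo}
\int_{B_R}|h(Q_i+r_iX)/h_i-1|\,d\sigma_i\to0 .
\end{equation}
So, after rescaling, the right hand side in Lemma \ref{rellich} is $-\int\chi_{D_i}\dv\xi\,dX+o(1)$. This gives (c).

For (d), observe that
\[
\Delta(\psi-\ell_iu)=-\chi_D-2\nabla\ell_i\cdot\nabla u+(K-\ell_i)h\,\sigma .
\]
The last measure has total variation $o(r^n)$ in $B_r(Q_i)$, uniformly in $i$. Lemma \ref{growth}, applied in $D\times\R$, gives $\fint_{B_R}|z_i|\le CR^2$ for $0<R<c/r_i$. Hence a subsequence of the $z_i$ converges in $L^1_{\mathrm{loc}}$ to a function $z$ with $\Delta z=-\chi-2e\cdot\nabla v$. As this Laplacian is bounded, $z\in C^1$ and $|z|\le C|X|^2$. Each point of $\partial\{v>0\}$ is a limit of points of $\partial D_i$. By the corkscrew condition, $z$ vanishes on balls accumulating at that point, so $z=|\nabla z|=0$ there.

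Thus $(v,\chi,z)$ is admissible, and Lemma \ref{flat} gives $v=(X\cdot\nu)^+$ and $\chi=\chi_{\{X\cdot\nu>0\}}$. Let $\sigma_\infty$ be surface measure on $\nu^\perp$. Since $\Delta v_i\rightharpoonup\Delta v$, \eqref{vmo} shows that $\sigma_i\rightharpoonup\sigma_\infty$. By Ahlfors regularity, $\partial D_i\to\nu^\perp$ locally in Hausdorff distance. The convergence of $\chi_{D_i}$ then puts $D_i$ and its complement on opposite sides of a thin slab. Moreover $\hat n\sigma_i=\nabla\chi_{D_i}\rightharpoonup\nu\sigma_\infty$, so
\[
\int_{B_1}|\hat n-\nu|^2\,d\sigma_i=2\sigma_i(B_1)-2\nu\cdot\int_{B_1}\hat n\,d\sigma_i\to0 .
\]
The sequences were arbitrary, so this proves (i).

In case (ii), $u$ is a weak solution in the sense of \cite[Definition 5.1]{AC}: its spherical means at boundary points are comparable to the radius, and $\Delta u=h\,\mathcal H^{n-1}|_{\partial^*D}$. For such solutions with H\"older continuous $h$, \cite[Theorem 8.1]{AC} states that the free boundary is $C^{1,\beta}$ near any point at which it is sufficiently flat at a sufficiently small scale. We have just shown that $Q$ is such a point.
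\end{proof}

\begin{proof}[Proof of Corollary \ref{kellogg}]
Let $u$ be the Green function with pole $X_0$, and let $\psi$ be the torsion function of $D$. Near $\partial D$ we have $\Delta u=\omega^{X_0}$ and $\Delta\psi=-\chi_D+\int_D\omega^X\,dX$. If $D$ is $C^{k+1,\alpha}$, then both densities are positive and $C^{k,\alpha}$, by Kellogg's theorem and the Hopf lemma. Conversely, their ratio $K$ is $C^1$, so $\partial D$ is $C^{1,\beta}$ by Theorem \ref{stationary}(ii). A $C^{1,\beta}$ free boundary with $0<h\in C^{k,\alpha}$ is $C^{k+1,\alpha}$ \cite[Theorem 8.4]{AC}.
\end{proof}

\appendix

\section{Classification of Self-Similar Blowups}\label{appclass}

\begin{proof}[Proof of Theorem \ref{classification}]
Replace $v$ by $v\chi_U$, which is still Lipschitz. All integrals are with respect to $m$, so that $\int\zeta\LL\eta=-\int\nabla\zeta\cdot\nabla\eta$.

Let $\zeta\in W^{1,2}(m)$ be continuous and vanish off $U$. Then $\zeta$ is a limit in $W^{1,2}(m)$ of functions with compact support in $U$. Testing the equation for $v$ therefore gives
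\begin{equation}\label{ground}
\int(\nabla v\cdot\nabla\zeta-v\zeta)=0,\qquad\int(|\nabla\zeta|^2-\zeta^2)\ge\int_Uv^2|\nabla(\zeta/v)|^2 .
\end{equation}
For compactly supported $\zeta$ the second relation is an equality, obtained by testing with $\zeta^2/v$. Fatou's lemma gives the general case.

The adjoint of $\partial_e$ is $\partial_e^*=e\cdot X-\partial_e$, and $\partial_e^*\LL=(\LL+1)\partial_e^*$. The function $\zeta=\partial_e^*z$ is continuous, lies in $W^{1,2}(m)$ and vanishes off $U$. Approximating $z$ by smooth functions and then using \eqref{ground}, we get
\[
\int\partial_ev\,\LL z=\int(v\zeta-\nabla v\cdot\nabla\zeta)=0 .
\]
We also have $\int\LL z=0$, and $\LL z=0$ almost everywhere off $U$. So multiplying the equation for $z$ by $\LL z$ and integrating gives $\int(\LL z)^2=2\int|\nabla z|^2$. Compare this with Bochner's identity $\int(\LL z)^2=\int|D^2z|^2+\int|\nabla z|^2$. We find
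\[
\sum_{j=1}^n\int\big(|\nabla\partial_jz|^2-(\partial_jz)^2\big)=0 .
\]
By \eqref{ground}, each $\partial_jz/v$ is constant in $U$. Hence $\nabla z=v\,b$ in $\R^n$ for a constant vector $b$.

\smallskip
\noindent{\bf Case 1:} $b\ne0$. Then $z$ and $v$ depend only on $s=X\cdot b/|b|$, and $U=\{s\in I\}$ for an interval $I$. The function $z$ is strictly increasing on $I$ and vanishes at its finite endpoints, so $I$ is unbounded. The equation $v''-sv'+v=0$ has the solution $s$ and an even solution which grows like $e^{s^2/2}/s^2$. Since $v$ is Lipschitz, it is a multiple of $s$ on $I$. It is positive on $I$ and vanishes at finite endpoints, so $I$ is a half-line with endpoint $0$.

\smallskip
\noindent{\bf Case 2:} $b=0$. Then $z=0$, and $e\cdot\nabla v=-1$ in $U$. After a rotation, $\partial_nv=a>0$ in $U$. So on each vertical line that meets $U$ we have $v=a(x_n-\phi(x))^+$, for a finite number $\phi(x)$. Since $v$ is Lipschitz, taking $x_n$ large shows that every vertical line meets $U$ and that $\phi$ is Lipschitz. The equation for $v$ becomes $\LL\phi+\phi=0$ in $\R^{n-1}$. Thus $\phi$ is a Hermite polynomial of degree one, that is, a linear function.
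\end{proof}

\section{The Poisson Kernel of a Smooth Domain}\label{appsmooth}

We prove (i)$\Rightarrow$(ii) in Theorem \ref{main}, in the original direction of time. By Schauder theory $u_f$ is smooth up to $\partial\Omega$ near $p$. There $\omega^f=k_f\sigma$, where $k_f$ is the inner spatial normal derivative of $u_f$. So the kernel is smooth.

For nondegeneracy, take $p=0$ and $\nabla\varphi(0)=0$. The Poisson kernel of $\{x_n>0\}$ with pole $(X,t)$ is
\[
\frac{x_n}{t-s}\,\Gamma\big(X-(y,0),t-s\big).
\]
For the pole $(x,1,1)$, its logarithmic gradient in $y$ at $(y,s)=0$ is $x/2$. Choose bump functions $f_0,\dots,f_{n-1}\ge0$ concentrated near the poles $(x,1,1)$ with $x=0,e_1,\dots,e_{n-1}$. For the half-space we then have $k_{f_0}(0)>0$, and the map $y\mapsto(k_{f_j}/k_{f_0})_{j=1}^{n-1}$ has invertible differential at the origin.

The parabolic dilates $\Omega_r=\{(X,t):(rX,r^2t)\in\Omega\}$ converge smoothly to the half-space on compact sets as $r\to0$. The potentials of $f_j$ in $\Omega_r$ are uniformly bounded and vanish for large $t$. By Schauder estimates and uniqueness, they converge to the half-space potentials in $C^2$ up to the boundary. So the differential is still invertible for $\Omega_r$ when $r$ is small. By the inverse function theorem, on $\partial\Omega_r$ near the origin the coordinate $y$ is a smooth function of the ratios and of time. The same is then true of the last coordinate, since the boundary is a smooth graph. Scaling back gives \eqref{embed}. \qed

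\end{document}
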